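\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Dg}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\toba}{\mathscr B}
\newcommand{\bq}{\mathbf q}
\newcommand{\trid}{\triangleright}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}

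\begin{document}

\title[Nichols algebras over nilpotent groups]
{On Nichols algebras over nilpotent groups of odd order and the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Andruskiewitsch's classification of the
finite-dimensional Nichols algebras over nilpotent groups of odd order.
The key fact, that the support is abelian, is deduced from Radford's formula for
the fourth power of the antipode. Neither racks of type C nor any classification
over non-abelian groups is needed. One clause of the original statement, on the
braiding between different summands, is false. We give counterexamples and
replace it by a necessary and sufficient condition.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The context}
We work over an algebraically closed field $\ku$ of characteristic $0$.
To classify the finite-dimensional pointed Hopf algebras with a given group $G$,
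one has to know for which Yetter-Drinfeld modules $M\in\yd{\ku G}$ the Nichols
algebra $\toba(M)$ has finite dimension \cite{AS}. For abelian $G$ the answer is
Heckenberger's list \cite{H}. For $G$ nilpotent of odd order, the answer given in
\cite[Theorem 3.11]{A} is that $M\simeq M_0\oplus M_1\oplus\dots\oplus M_t$, where
$M_0$ has central support and comes from that list, the other summands are simple
modules with abelian non-central support whose Nichols algebras are quantum linear
spaces, and
\begin{align}\label{eq:old}
c^2_{\vert M_i\ot M_j}&=\id, & 0\le i\neq j&\le t.
\end{align}

The difficult point is to exclude non-abelian supports. In \cite{A}, the
classification of simple racks \cite{AG} is used to show that a non-abelian
conjugacy class of $G$ is of type C. Such classes are discarded by \cite{ACG},
which rests on the classification in rank two by Heckenberger and Vendramin
\cite{HV}. Later, Andruskiewitsch, Heckenberger and Vendramin proved that the
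support is abelian for every group of odd order \cite[Theorem 6.18]{AHV}.
Their proof uses \cite{HV} as well, together with reduction to positive
characteristic and the Feit--Thompson theorem.

This paper contains:
\begin{itemize}[leftmargin=*,label=$\circ$]
\item A direct proof that the support is abelian when $G$ is nilpotent of odd
order, Corollary \ref{cor:abelian}. The classification, Theorem \ref{thm:main},
follows from it by two parity arguments.

\smallbreak
\item A correction. Condition \eqref{eq:old} is not necessary, so
\cite[Theorem 3.11]{A} is false as stated; \S \ref{subsec:examples} has
counterexamples over $p$-groups for every odd prime $p$. Theorem \ref{thm:main}
contains all the other assertions of that statement, including the whole of its
`if' part. The condition that replaces \eqref{eq:old} is written in terms of
centralizers and characters in Proposition \ref{prop:explicit}.
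\end{itemize}

\subsection{The method}
Suppose that $\dim\toba(V\oplus W)<\infty$, and let $v\in V$, $w\in W$ have degrees
$r,s\in G$. The braided commutator of $v$ and $w$ is primitive for a truncated
coproduct on a subalgebra of $\toba(V\oplus W)$. By Radford's formula, $(rs)^2$ acts
on this commutator as a multiple of a central element of $G$ does. A comparison
of degrees gives $(rs)^2=(sr)^2$, hence $rs=sr$ if $\vert G\vert$ is odd.
Nilpotency serves only to provide the decomposition $V\oplus W$.

The identity $(rs)^2=(sr)^2$ is due to Heckenberger and Schneider
\cite[Theorem 8.6]{HS}, who derived it from their theory of root systems and Weyl
groupoids. The truncation is a special case of a construction in
\cite[\S 3.3]{AAH}, which builds on \cite{GH}. We prove both from scratch. What
appears to be new is the use of Radford's formula to pass from the second to the
first. Apart from textbook material, we quote only the list of \cite{H}, which
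occurs in the statement to be proved.

\medbreak
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:support} deals with
the support, and Section \ref{sec:nichols} with the classification and the
counterexamples. Section \ref{sec:conclusions} comments on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Throughout, $G$ is a finite group, with center $Z(G)$ and character group
$\widehat G$. We write $g\trid x=gxg^{-1}$, and $G^x$ for the centralizer of $x$.
A subset of $G$ is \emph{abelian} if its elements commute pairwise.

\subsection{Yetter-Drinfeld modules over groups}
See \cite{AS,AG} for the following facts. An object of $\yd{\ku G}$ is a $G$-module
with a grading $M=\bigoplus_{x\in G}M_x$ such that $g\cdot M_x=M_{g\trid x}$.
Its support is $\supp M=\{x:M_x\neq0\}$, and its braiding is
$c(v\ot w)=r\cdot w\ot v$ for $v\in M_r$. Thus
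\begin{align}\label{eq:c2}
c^2(v\ot w)&=(r\trid s)\cdot v\ot r\cdot w, & v\in M_r,\ w&\in M_s.
\end{align}
Every object is a direct sum of simple ones. These are the modules
$M(x,W)=\Ind_{G^x}^G W$, where $W$ is an irreducible $G^x$-module placed in degree
$x$. We write $M(x,\chi)$ if $W$ is given by $\chi\in\widehat{G^x}$. When moreover
$x\in Z(G)$, the pair $(x,\chi)$ is called a \emph{YD-pair}.

The Nichols algebra $\toba(M)$ is a connected $\N_0$-graded Hopf algebra in
$\yd{\ku G}$, generated by the space $M$ of primitive elements. We call this grading
the \emph{length}. The algebra $\toba(M)$ depends only on $(M,c)$, and it contains
$\toba(U)$ for each braided subspace $U$ of $M$. If $M=V\oplus W$ in $\yd{\ku G}$,
then $\toba(M)$ is an $\N_0^2$-graded Hopf algebra, with $V$ in degree $(1,0)$ and
$W$ in degree $(0,1)$.

\subsection{Nichols algebras of diagonal type}
Given a square matrix $\bq=(q_{ij})$ over $\ku^\times$, let $\toba_{\bq}$ be the
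Nichols algebra of the braiding $c(v_i\ot v_j)=q_{ij}v_j\ot v_i$. The Dynkin diagram
of $\bq$ has vertices $i$ with labels $q_{ii}$, and an edge with label
$q_{ij}q_{ji}$ between $i\ne j$ whenever $q_{ij}q_{ji}\neq1$. The dimension of
$\toba_{\bq}$ is multiplicative over connected components, and an isolated vertex
whose label has order $N>1$ contributes $N$. The diagram is of \emph{finite Cartan
type} if there is a Cartan matrix $(a_{ij})$ of finite type with
$q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ and $-\ord q_{ii}<a_{ij}\le0$ for $i\neq j$.

Here is the part of Heckenberger's classification in which all labels have odd
order; cf. \cite{AA} and \cite[\S 1.3]{A}.

\begin{theorem}[\cite{H}]\label{thm:list}
Assume that all $q_{ij}$ are roots of unity of odd order. Then
$\dim\toba_{\bq}<\infty$ if and only if each connected component of the Dynkin
diagram has no vertex labelled $1$ and is either of finite Cartan type or one of
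\begin{align*}
&\xymatrix{\overset{\omega}{\circ}\ar@{-}[r]^{q^{-1}}&\overset{q}{\circ}},
&&\xymatrix{\overset{\zeta}{\circ}\ar@{-}[r]^{\zeta^{-1}}&
\overset{\zeta}{\circ}\ar@{-}[r]^{\zeta^{-1}}&\overset{\zeta^{-3}}{\circ}},
&&\xymatrix{\overset{\zeta}{\circ}\ar@{-}[r]^{\zeta^{-1}}&
\overset{\zeta^{-4}}{\circ}\ar@{-}[r]^{\zeta^{4}}&\overset{\zeta^{-3}}{\circ}},
\end{align*}
where $\ord\omega=3$, $\ord q>3$ and $\ord\zeta=9$. \qed
\end{theorem}

We say that these connected diagrams \emph{belong to the list}. All of them are
trees.

\section{Hopf algebras and supports}\label{sec:support}

\subsection{Primitive elements and the antipode}
Radford's formula \cite[Proposition 6]{R} says that a finite-dimensional Hopf
algebra $\cH$ with antipode $\Ss$ has a group-like element $z$ and an algebra map
$\alpha:\cH\to\ku$ such that
\begin{align}\label{eq:radford}
\Ss^4(a)&=\alpha(a_{(1)})\,z\,a_{(2)}\,z^{-1}\,\alpha(\Ss a_{(3)}), & a&\in\cH.
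\end{align}

\begin{lemma}\label{lem:radford}
Let $R$ be a finite-dimensional connected $\N_0$-graded Hopf algebra in
$\yd{\ku G}$, and let $u\in R$ be primitive of degree $h\in G$. Then
$h^{-2}\cdot u=\lambda\,z\cdot u$ for some $\lambda\in\ku^\times$ and $z\in Z(G)$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:radford} to the bosonization $\cH=R\#\ku G$, a graded Hopf
algebra with $\cH^0=\ku G$. The group-like $z$ lies in $\cH^0$, hence in $G$, and
$\alpha$ vanishes on the nilpotent ideal $\cH^{>0}$. For $a\in G$ the formula reads
$a=zaz^{-1}$, so $z\in Z(G)$.

In $\cH$ we have $\Delta(u)=u\ot1+h\ot u$. Hence $\Ss(u)=-h^{-1}u$ and
$\Ss^2(u)=h^{-1}uh=h^{-1}\cdot u$. For $a=u$ the formula therefore reads
$h^{-2}\cdot u=\alpha(h)\,z\cdot u$.
\end{proof}

\subsection{Sums of two modules}
Let $V,W\in\yd{\ku G}$ and $B=\toba(V\oplus W)$. We give $V$ weight $1$ and $W$
weight $-1$. Let $B(n)$ be the component of weight $n\in\Z$, and let
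\begin{align*}
\Delta_{m,n}:B(m+n)\to B(m)\ot B(n)
\end{align*}
be the components of the coproduct. They are morphisms in $\yd{\ku G}$ and
preserve the length. The next lemma is a form of the subquotient
$K_{\geq1}/K_{>1}$ of \cite[\S 3.3]{AAH}.

\begin{lemma}\label{lem:truncation}
The subspace
\begin{align*}
R=\{b\in B(0):\Delta_{n,-n}(b)=0\text{ for all }n<0\},
\end{align*}
with the product of $B$ and the coproduct $\Delta_{0,0}$, is a connected
$\N_0$-graded Hopf algebra in $\yd{\ku G}$.
\end{lemma}

\begin{proof}
It is a subobject of $B$, graded by length and containing $1$. For $a,b\in R$,
\begin{align*}
\Delta_{n,-n}(ab)=\sum_{k+l=n,\ k,l\ge0}\Delta_{k,-k}(a)\,\Delta_{l,-l}(b).
\end{align*}
So $ab\in R$, and $\Delta_{0,0}$ is multiplicative on $R$. The coassociativity of
$\Delta$ gives
\begin{align*}
(\Delta_{n,-n}\ot\id)\Delta_{0,0}&=(\id\ot\Delta_{-n,0})\Delta_{n,-n},\\
(\id\ot\Delta_{n,-n})\Delta_{0,0}&=(\Delta_{0,n}\ot\id)\Delta_{n,-n}.
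\end{align*}
For $n<0$ the right-hand sides vanish on $R$, whence
$\Delta_{0,0}(R)\subseteq R\ot R$. For $n=0$ we get that $\Delta_{0,0}$ is
coassociative. The counit of $B$ vanishes in non-zero weight, so it is a counit for
$\Delta_{0,0}$. Finally, a connected graded bialgebra has an antipode.
\end{proof}

\begin{theorem}[Heckenberger--Schneider]\label{thm:squares}
If $\dim\toba(V\oplus W)<\infty$, then $(rs)^2=(sr)^2$ for all $r\in\supp V$ and
$s\in\supp W$.
\end{theorem}

\begin{proof}
Take non-zero $v\in V_r$ and $w\in W_s$. The element $u=vw-(r\cdot w)v$ has weight
$0$ and degree $h=rs$. We have
$\Delta(ab)=ab\ot1+(\id+c)(a\ot b)+1\ot ab$ for $a,b\in V\oplus W$, so
\begin{align*}
\Delta(u)&=u\ot1+\xi+1\ot u, & \xi&=(\id-c^2)(v\ot w)\in V\ot W.
\end{align*}
Since $\xi\in B(1)\ot B(-1)$, the element $u$ belongs to the Hopf algebra $R$ of
Lemma \ref{lem:truncation} and is primitive there. By Lemma \ref{lem:radford},
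$h^{-2}\cdot u=\lambda\,z\cdot u$ with $\lambda\ne0$ and $z\in Z(G)$. Applying
$\Delta_{1,-1}$, we obtain
\begin{align}\label{eq:xi}
h^{-2}\cdot\xi=\lambda\,z\cdot\xi.
\end{align}

Put $r_i=h^i\trid r$. We claim that $r_{-2}=r_0$. This is clear if $r_1=r_0$.
Otherwise, by \eqref{eq:c2}, $\xi$ has exactly two non-zero components in
$\bigoplus_{x\in G}V_x\ot W$, at $x=r_0$ and at $x=(r\trid s)\trid r=r_1$. The same
holds for $z\cdot\xi$, because $z$ is central. So \eqref{eq:xi} gives
$\{r_{-2},r_{-1}\}=\{r_0,r_1\}$, and the claim follows as $r_{-1}\neq r_0$.
Thus $h^2$ commutes with $r$, and $(sr)^2=r^{-1}h^2r=(rs)^2$.
\end{proof}

\subsection{Supports in nilpotent groups}
We now restrict to a subgroup with two generators, as in the criterion of type D
\cite{AFGV}. For the role of nilpotency, compare \cite[Lemma 6.13]{AHV}.

\begin{coro}\label{cor:abelian}
Let $G$ be nilpotent of odd order and $M\in\yd{\ku G}$. If $\dim\toba(M)<\infty$,
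then $\supp M$ is abelian.
\end{coro}

\begin{proof}
Let $r,s\in\supp M$ and $H=\langle r,s\rangle$. We may assume that
$H\neq\langle r\rangle$. Let $K$ be a maximal subgroup of $H$ containing $r$.
Then $s\notin K$, and $K$ is normal in $H$ because $H$ is nilpotent. Hence
\begin{align*}
V&=\bigoplus_{x\in K}M_x, & W&=\bigoplus_{x\in H\setminus K}M_x
\end{align*}
are objects of $\yd{\ku H}$, and $V\oplus W$ is a braided subspace of $M$.
By Theorem \ref{thm:squares}, $(rs)^2=(sr)^2$. Squaring is injective in a group of
odd order, so $rs=sr$.
\end{proof}

\begin{remark}
The subgroup $K$ also gives the dichotomy of \cite[Theorem 2.1]{A}, which we do not
need. If $r,s$ are conjugate in $G$ and do not commute, then their classes in $H$
are disjoint, generate $H$ and have odd cardinality greater than $1$. So the class
of $r$ in $G$ is of type C.
\end{remark}

\section{Nichols algebras}\label{sec:nichols}

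\subsection{Modules with abelian support}\label{subsec:diagram}
Consider a finite direct sum
\begin{align}\label{eq:sum}
M&=\bigoplus_{j\in J}M(x_j,\chi_j), & \chi_j&\in\widehat{G^{x_j}},
\end{align}
and assume that $\supp M$ is abelian. Let $L_j$ be the line of degree $x_j$ in the
$j$-th summand. Then $M$ is the direct sum of the lines $gL_j$, for $j\in J$ and
$g\in G/G^{x_j}$, and $y\in\supp M$ acts on $gL_j$ by $\chi_j(g^{-1}\trid y)$.
So $M$ is of diagonal type, and these lines are the vertices of its Dynkin diagram
$\Dg(M)$. The vertex $gL_j$ has label $\chi_j(x_j)$. Two distinct vertices $L_i$ and
$gL_j$ are joined exactly when
\begin{align}\label{eq:edge}
\chi_i(g\trid x_j)\,\chi_j(g^{-1}\trid x_i)\neq1.
\end{align}
As $c$ is $G$-linear, $G$ acts on $\Dg(M)$ by automorphisms. The orbits of vertices
correspond to the summands in \eqref{eq:sum}, and the stabilizer of $L_j$ is
$G^{x_j}$.

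\subsection{Nilpotent groups of odd order}
Conditions \ref{it:central} and \ref{it:noncentral} below are those of
\cite[Theorem 3.11]{A}, while \ref{it:link} takes the place of \eqref{eq:old}.

\begin{theorem}\label{thm:main}
Let $G$ be nilpotent of odd order and let $M\in\yd{\ku G}$ be finite-dimensional.
Then $\toba(M)$ is finite-dimensional if and only if there is a decomposition
$M\simeq M_0\oplus M_1\oplus\dots\oplus M_t$ with the following properties.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{it:central} $\supp M_0\subseteq Z(G)$, and $M_0$ is given by YD-pairs
$(g_k,\eta_k)$ such that the connected components of the matrix
$(\eta_l(g_k))_{k,l}$ belong to the list.

\smallbreak
\item\label{it:noncentral} For $1\le j\le t$ we have $M_j\simeq M(x_j,\chi_j)$, where
the conjugacy class $\Oc_j$ of $x_j$ is abelian and not central,
$\chi_j\in\widehat{G^{x_j}}$, the order $N_j$ of $\chi_j(x_j)$ satisfies
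$2<N_j<\infty$, and
\begin{align}\label{eq:disconnected}
\chi_j\big((g^{-1}\trid x_j)(g\trid x_j)\big)&=1, & g&\in G\setminus G^{x_j}.
\end{align}

\item\label{it:link} The classes $\Oc_1,\dots,\Oc_t$ commute with each other
elementwise, and the connected components of $\Dg(M)$ belong to the list.
\end{enumerate}
In this case $\dim\toba(M_j)=N_j^{\vert\Oc_j\vert}$ for $1\le j\le t$. Moreover,
\ref{it:central}, \ref{it:noncentral} and \eqref{eq:old} together imply
\ref{it:link}.
\end{theorem}

The first step of the proof goes back to Gra\~na \cite{Gr}. The second shortens an
argument with cycles from \cite{YZ} and \cite[Lemma 3.8]{A}.

\begin{proof}
Assume that $\dim\toba(M)<\infty$, and let $M(x,W)$ be a simple summand of $M$.
By Schur's lemma, $x$ acts on $W$ by a scalar $q$ of odd order, so the braiding of
$W$ is $q$ times the flip. By Theorem \ref{thm:list}, $q\neq1$. Then $q^2\ne1$, and
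the diagram of $W$ is a complete graph. It is also a tree, so $\dim W\le2$.
As $\dim W$ divides the odd number $\vert G^x\vert$, we get $\dim W=1$.

By Corollary \ref{cor:abelian}, $M$ is as in \S \ref{subsec:diagram}. Let $M_0$ be the
sum of the simple summands with central support, and let $M_1,\dots,M_t$ be the
others. Theorem \ref{thm:list}, applied to $M_0$ and to $M$, gives \ref{it:central}
and \ref{it:link}. For $j\ge1$, the diagram $\Dg(M_j)$ is a finite forest, so it has
a vertex of valency at most $1$. Since $G$ is transitive on its vertices, they all
have the same valency. Their number $\vert\Oc_j\vert$ is odd, so this valency is
$0$. By \eqref{eq:edge}, this is \eqref{eq:disconnected}. We have proved
\ref{it:noncentral} and the formula for $\dim\toba(M_j)$.

Conversely, \ref{it:central}--\ref{it:link} imply that $\dim\toba(M)<\infty$, by
\S \ref{subsec:diagram} and Theorem \ref{thm:list}.

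Finally, assume \ref{it:central}, \ref{it:noncentral} and \eqref{eq:old}. The classes
$\Oc_j$ commute with each other by \eqref{eq:c2}. The diagram $\Dg(M)$ consists of
$\Dg(M_0)$ and of isolated vertices with labels different from $1$. So
\ref{it:link} holds.
\end{proof}

\subsection{The braiding between simple summands}
Condition \ref{it:link} can be tested on a matrix with one row for each simple
summand. In the next statement the central summands are treated like the others.

\begin{prop}\label{prop:explicit}
Let $\vert G\vert$ be odd and let $M$ be as in \eqref{eq:sum}, with abelian support.
The components of $\Dg(M)$ belong to the list if and only if the following hold
after replacing each pair $(x_j,\chi_j)$ by a suitable conjugate.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:a} $\chi_i(g\trid x_j)\,\chi_j(g^{-1}\trid x_i)=1$ for all $i,j\in J$
and $g\in G\setminus G^{x_i}G^{x_j}$.

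\smallbreak
\item\label{it:b} The connected components of $\bq=(\chi_j(x_i))_{i,j\in J}$ belong to
the list.

\smallbreak
\item\label{it:c} For each component $C$ of $\bq$, either all $x_j$, $j\in C$, have
the same centralizer $H$, or $C=\{i,j\}$ is of Cartan type $A_2$ and $G^{x_j}$ is a
subgroup of index $3$ of $H=G^{x_i}$.
\end{enumerate}
Then each $C$ gives $[G:H]$ components of $\Dg(M)$. They are copies of $C$ in the
first case of \ref{it:c}, and of Cartan type $D_4$ in the second.
\end{prop}

\begin{proof}
Call the $L_j$ \emph{base vertices}. They span the diagram of $\bq$, and
conjugating $(x_j,\chi_j)$ moves $L_j$ in its orbit. By \eqref{eq:edge},
\ref{it:a} says that each edge of $\Dg(M)$ is a translate of an edge between base
vertices.

Assume that the components of $\Dg(M)$ belong to the list. Choose one component in
each $G$-orbit, and take the base vertices in the chosen components. Let $E$ be one
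of these, with stabilizer $H$. Any element of $G$ taking a vertex of $E$ into $E$
lies in $H$. A diagram in the list has at most two automorphisms, unless it is of
type $D_4$. Since $\vert H\vert$ is odd, there are two cases. Either $H$ fixes $E$
pointwise, and all vertices of $E$ are base vertices with stabilizer $H$. Or $E$ is
of type $D_4$ and $H$ permutes its three leaves transitively. Then the base vertices
in $E$ are the center, with stabilizer $H$, and one leaf, whose stabilizer has index
$3$ in $H$. This proves \ref{it:a}, \ref{it:b} and \ref{it:c}.

Conversely, by \ref{it:a} the graph $\Dg(M)$ is the union of the translates of the
components $C$ of $\bq$. Translates of different components are disjoint. By
\ref{it:c}, $E=\bigcup_{h\in H}hC$ is either $C$ or of type $D_4$. The graphs $gE$,
$g\in G/H$, are pairwise disjoint, because $G^{x_j}\subseteq H$ for $j\in C$. So they
are components of $\Dg(M)$, and they belong to the list by \ref{it:b}.
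\end{proof}

\subsection{Examples}\label{subsec:examples}
We show that \eqref{eq:old} can fail, in both cases of \ref{it:c}. See \cite{L} for
an earlier, different use of diagram automorphisms to construct Nichols algebras
over non-abelian groups.

Let $p$ be an odd prime and let $q\in\ku$ have order $p$. Let $(a_{ij})_{i,j\in I}$
be a symmetric Cartan matrix of finite type, with a diagram automorphism $\sigma$
of order $p$. Let $\Gamma=(\Z/p)^I$, with basis $(x_i)_{i\in I}$, and form the
$p$-group $G=\Gamma\rtimes\langle\sigma\rangle$, where
$\sigma\trid x_i=x_{\sigma(i)}$. Define $M\in\yd{\ku G}$, with basis
$(v_i)_{i\in I}$, by
\begin{align*}
\deg v_i&=x_i, & x_i\cdot v_j&=q^{a_{ij}}v_j, & \sigma\cdot v_j&=v_{\sigma(j)}.
\end{align*}
The braiding matrix is $(q^{a_{ij}})$, so $\dim\toba(M)<\infty$ by Theorem
\ref{thm:list}. The simple submodules of $M$ correspond to the orbits of $\sigma$
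on $I$. If $a_{ij}=-1$, then
\begin{align*}
c^2(v_i\ot v_j)=q^{-2}\,v_i\ot v_j\neq v_i\ot v_j.
\end{align*}

\subsubsection{Two non-central classes}
Take $p$ copies of $A_2$, permuted cyclically by $\sigma$. Then $M=M_1\oplus M_2$,
where both summands are simple of dimension $p$ with non-central support. We have
$\dim\toba(M)=p^{3p}$, but $c^2\ne\id$ on $M_1\ot M_2$.

Nor can \eqref{eq:old} just be deleted. The module $M_1\oplus M_1\oplus M_1$
satisfies \ref{it:central} and \ref{it:noncentral}, but its diagram contains a
triangle, so its Nichols algebra has infinite dimension.

\subsubsection{A central and a non-central class}
Take $p=3$ and the triality of $D_4$. Then $M=M_0\oplus M_1$ with $\dim M_0=1$ and
$\dim M_1=3$. We have $\dim\toba(M)=3^{12}$, but $c^2\ne\id$ on $M_0\ot M_1$.

\medbreak
In \cite{A}, condition \eqref{eq:old} is obtained by passing to the subgroup
generated by two supports and applying \cite{HV}. That result requires a
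non-abelian group over which both modules are simple. In these examples the
subgroup is the abelian group $\Gamma$.

\section{Conclusions}\label{sec:conclusions}

\subsection{Groups of odd order}
Nilpotency was used only in Corollary \ref{cor:abelian}. If one quotes
\cite[Theorem 6.18]{AHV} in its place, Theorem \ref{thm:main} holds for every group
of odd order. Our method does not reprove that deeper result, since it needs $r$
and $s$ to lie in different conjugacy classes of $\langle r,s\rangle$.

\subsection{Other fields and growth}
Section \ref{sec:support} uses no hypothesis on $\ku$, so Theorem \ref{thm:squares}
and Corollary \ref{cor:abelian} hold over any field. It does use finite dimension,
through \eqref{eq:radford}. We make no claim about the results and conjectures of
\cite{A} on Gelfand-Kirillov dimension.

\begin{thebibliography}{99}

\bibitem{A} N. Andruskiewitsch.
\emph{On pointed Hopf algebras over nilpotent groups}.
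\texttt{arXiv:2104.04789}. Statements and numbering refer to the arXiv version.

\bibitem{AA} N. Andruskiewitsch, I. Angiono.
\emph{On finite dimensional Nichols algebras of diagonal type}.
Bull. Math. Sci. \textbf{7}, 353--573 (2017).

\bibitem{AAH} N. Andruskiewitsch, I. Angiono, I. Heckenberger.
\emph{On finite GK-dimensional Nichols algebras of diagonal type}.
Contemp. Math. \textbf{728}, 1--23 (2019).

\bibitem{ACG} N. Andruskiewitsch, G. Carnovale, G. A. Garc\'ia.
\emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie
type III. Semisimple classes in $PSL_n(q)$}.
Rev. Mat. Iberoam. \textbf{33}, 995--1024 (2017).

\bibitem{AFGV} N. Andruskiewitsch, F. Fantino, M. Gra\~na, L. Vendramin.
\emph{Finite-dimensional pointed Hopf algebras with alternating groups are trivial}.
Ann. Mat. Pura Appl. \textbf{190}, 225--245 (2011).

\bibitem{AG} N. Andruskiewitsch, M. Gra\~na.
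\emph{From racks to pointed Hopf algebras}.
Adv. Math. \textbf{178}, 177--243 (2003).

\bibitem{AHV} N. Andruskiewitsch, I. Heckenberger, L. Vendramin.
\emph{Pointed Hopf algebras of odd dimension and Nichols algebras over solvable
groups}. \texttt{arXiv:2411.02304}.

\bibitem{AS} N. Andruskiewitsch, H.-J. Schneider.
\emph{Pointed Hopf algebras}. In New directions in Hopf algebras,
MSRI Publ. \textbf{43}, 1--68, Cambridge Univ. Press (2002).

\bibitem{Gr} M. Gra\~na.
\emph{On Nichols algebras of low dimension}.
Contemp. Math. \textbf{267}, 111--134 (2000).

\bibitem{GH} M. Gra\~na, I. Heckenberger.
\emph{On a factorization of graded Hopf algebras using Lyndon words}.
J. Algebra \textbf{314}, 324--343 (2007).

\bibitem{H} I. Heckenberger.
\emph{Classification of arithmetic root systems}.
Adv. Math. \textbf{220}, 59--124 (2009).

\bibitem{HS} I. Heckenberger, H.-J. Schneider.
\emph{Root systems and Weyl groupoids for Nichols algebras}.
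Proc. Lond. Math. Soc. \textbf{101}, 623--654 (2010).

\bibitem{HV} I. Heckenberger, L. Vendramin.
\emph{The classification of Nichols algebras over groups with finite root system
of rank two}. J. Eur. Math. Soc. \textbf{19}, 1977--2017 (2017).

\bibitem{L} S. Lentner.
\emph{New large-rank Nichols algebras over nonabelian groups with commutator
subgroup $\Z_2$}. J. Algebra \textbf{419}, 1--33 (2014).

\bibitem{R} D. E. Radford.
\emph{The order of the antipode of a finite dimensional Hopf algebra is finite}.
Amer. J. Math. \textbf{98}, 333--355 (1976).

\bibitem{YZ} Y. Yang, S. Zhu.
\emph{Finite-dimensional Nichols algebras over certain $p$-groups}.
Commun. Algebra \textbf{45}, 3691--3702 (2016).

\end{thebibliography}
\end{document}
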